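\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def \D {\Delta}
\def \DD {\mathcal D}
\def \I {\mathcal I}
\def \U {\mathbb U}
\def \la {\langle}
\def \ra {\rangle}
\def \al {\alpha}
\def \ta {\tau_{\DD/\D}}
\def \ld {\ell_s}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RM}{RM}

\title[Logarithmic equations and birational group laws]{Relative logarithmic differential equations and birational group laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Le\'on S\'anchez's theorem that generalized strongly normal extensions of a $\D$-closed field come from logarithmic differential equations on relative D-groups. The group, the equation and its solution are all obtained from one application of Weil's classical theorem on birational group laws. Neither the theory of definable groups nor Galois cohomology is used.
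\end{abstract}

\maketitle

\section*{Introduction}

Kolchin showed that a strongly normal extension of an algebraically closed differential field is generated by a solution of a logarithmic differential equation on an algebraic group (\cite{Ko}, Chap.~VI). Pillay \cite{Pi}, \cite{Pi2} proved the analogue for his finite-dimensional generalized strongly normal extensions, with D-groups in place of algebraic groups. The infinite-dimensional case is Theorem~5.11 of Le\'on S\'anchez \cite{LS}. There the derivations are split as $\DD\cup\D$, the base field is $\D$-closed, and the equation lives on a \emph{relative D-group} w.r.t.\ $\DD/\D$. Our purpose is to give a simpler proof of that theorem, in its full generality.

The proof in \cite{LS} has three stages. First the Galois group is made into a definable group. Then it is identified with the sharp points of a relative D-group. This takes Hrushovski's theorem on generically given groups and two applications of the partial version of Pillay's theorem \cite{Pi4} that definable groups are differential algebraic. Finally, a solution is produced by a vanishing theorem for definable cocycles. Recently Le\'on S\'anchez and Meretzky \cite{LM} proved a more general result about torsors, with no closure assumption on the base field, together with a comparison theorem in cohomology which implies that vanishing. They too start from the definable Galois group, and they recover the theorem of \cite{LS} as a case in which the torsor has a rational point. We do not reprove their generalization.

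Here we construct the solution directly. Let $L/K$ be the extension and $\Gamma$ its Galois group, regarded only as an abstract group. The elements of $\Gamma$ correspond to the embeddings of $L$ over $K$, and the image of $xy^{-1}z$ lies in the compositum of the images of $x$, $y$ and $z$. So $xy^{-1}z$ is given by rational functions over $K$, and Weil's theorem yields a point $a$ of an algebraic group which generates $L$ and satisfies
$$(xy^{-1}z)(a)=x(a)\cdot y(a)^{-1}\cdot z(a)\qquad\text{for all }x,y,z\in\Gamma.$$
Everything else is read off from this identity. The $\D$-locus of $a$ is closed under the ternary operation, so it is a translate of a subgroup $H$. The map expressing the $\DD$-derivatives of $a$ in terms of $a$ respects the operation, so it is a translate $\al s$ of a homomorphism $s$. This is the required equation. Apart from basic facts on $DCF_{0,m}$, we quote only two classical results, Facts~\ref{sub} and~\ref{weil}.

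Several of the ideas have a history. The operation $xy^{-1}z$ is the heap operation of Pr\"ufer and Baer (see \cite{Ce}). The description of strongly normal extensions by birational methods, as function fields of torsors, goes back to Kolchin and Lang \cite{KL} and Bia{\l}ynicki-Birula \cite{BB}. Passing to a finitely generated field in order to apply Weil's theorem is the strategy used to embed definable groups in algebraic groups (\cite{Pi4}, \cite{KP}, \cite{BD}, \cite{Ba}). In particular, Proposition~\ref{finite} is a ternary counterpart of Proposition~3.1 of \cite{BD}. What we add is that this strategy can be applied to the extension itself, before any definable group is available, and that it then replaces all three stages above.

Section 1 collects the background. In Section 2 we introduce the ternary operation, in Section 3 we construct the point $a$, and in Section 4 we state and prove the theorem.

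\section{Preliminaries on fields}

We work in a sufficiently saturated and homogeneous $(\U,\Pi)\models DCF_{0,m}$, over a small algebraically closed $\Pi$-subfield $K$. Fix a basis $\DD\cup\D$ of $\operatorname{span}_{K^\Pi}\Pi$, where $K^\Pi$ is the field of constants of $K$ and $\DD=\{D_1,\dots,D_r\}$ is disjoint from $\D$. Replacing $\Pi$ by this basis changes neither the differential fields containing $K$ nor their embeddings over $K$. We write $K\la b\ra_\Pi$ and $K\la b\ra_\D$ for the $\Pi$-field and the $\D$-field generated by $b$ over $K$, and $\bar F$ for a $\Pi$-closure of $F$. All fields contain $K$, and linear disjointness is over $K$ unless otherwise stated.

The theory $DCF_{0,m}$ eliminates quantifiers and is $\omega$-stable, and its definably closed sets are the $\Pi$-fields. As $K$ is algebraically closed, two $\Pi$-fields are independent over $K$ exactly when they are linearly disjoint (see \cite{Mc}). In terms of Morley rank, $K\la b\ra_\Pi$ is linearly disjoint from a $\Pi$-field $F$ if and only if $\RM(b/F)=\RM(b/K)$.

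\begin{fact}[\cite{Ko}, Chap.~II, \S 11]\label{sub}
In characteristic zero, every intermediate $\D$-field of a finitely $\D$-generated extension is finitely $\D$-generated over the base.
\end{fact}

\begin{fact}[\cite{We}, p.~375]\label{weil}
Let $V$ be an irreducible algebraic variety and $*:V\times V\dashrightarrow V$ a rational map, both over $K$. Suppose that for independent generic points $p,q,q'$,
$$K(p,q)=K(p,p*q)=K(p*q,q)\quad\text{and}\quad (p*q)*q'=p*(q*q').$$
Then there are a connected algebraic group $A$ and a birational map $\beta:V\dashrightarrow A$, both over $K$, such that $\beta(p*q)=\beta(p)\beta(q)$ for independent generic $p,q$.
\end{fact}

Suppose $F$ and $M'$ are linearly disjoint fields, with subfields $S\leq F$ and $M\leq M'$. By transitivity of linear disjointness, $FM$ and $SM'$ are linearly disjoint over $SM$. Hence
\begin{equation}\label{meet}
FM\cap SM'=SM,\quad\text{and in particular}\quad F\cap SM'=S.
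\end{equation}
The next lemma is a form of the existence of smallest fields of definition.

\begin{lemma}\label{supp}
Let $F$ and $M$ be linearly disjoint fields and $c$ a finite tuple from $FM$. There is a smallest field $S\leq F$ such that $c$ lies in $SM$. It is finitely generated over $K$, and it does not change when $F$ and $M$ are replaced by larger linearly disjoint fields.
\end{lemma}

We call $S$ the \emph{support of $c$ in $F$ relative to $M$}.

\begin{proof}
We may assume that $c$ is a single element. Identify the ring $F[M]$ with $F\otimes_K M$, and consider the $F$-subspace $R=\{(p,q):p=cq\}$ of $F\otimes_K M^2$. If $c=p_0/q_0$ with $p_0,q_0\in S\otimes M$, then $R$ is the kernel of the linear map $(p,q)\mapsto pq_0-qp_0$, so $R$ is defined over $S$. Conversely, if $R$ is defined over $S$, it contains a vector of $S\otimes M^2$ with $q\neq0$, so $c\in SM$. Thus we need a smallest field of definition of $R$. Take a $K$-basis of $M^2$ and a subfamily which is an $F$-basis modulo $R$. The coefficients expressing the basis vectors in terms of this subfamily, modulo $R$, generate such a field.

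Minimality shows that $S$ is finitely generated and is unaffected by enlarging $F$. By (\ref{meet}) it is unaffected by enlarging $M$.
\end{proof}

\section{Embeddings of generalized strongly normal extensions}

\begin{definition}[\cite{Pi}, \cite{LS}]
Let $X$ be a $K$-definable set. A finitely generated $\Pi$-field extension $L$ of $K$ is \emph{$X$-strongly normal} if $X(\bar L)=X(K)$ and every $\Pi$-embedding of $L$ in $\U$ over $K$ has image inside $L\la X\ra_\Pi$. One says that $\D$ \emph{bounds the $\Pi$-type of $X$} if $K\la c\ra_\Pi$ is finitely $\D$-generated over $K$ for each $c\in X$.
\end{definition}

From now on $L$ is $X$-strongly normal over $K$, and $\D$ bounds the $\Pi$-type of $X$. Put
$$C=K\la X\ra_\Pi,\qquad N=LC,\qquad \Gamma=\Aut_\Pi(N/C).$$
For $x\in\Gamma$ we denote images under $x$ by a subscript, as in $L_x=x(L)$ and $b_x=x(b)$. Call $x$ \emph{generic over} a $\Pi$-field $F$ if $L_x$ is linearly disjoint from $F$. Call $x_1,\dots,x_n$ \emph{independent} if each is generic over the compositum of the preceding $L_{x_j}$. This says that $L_{x_1}\cdots L_{x_n}$ is the fraction field of $L_{x_1}\otimes_K\cdots\otimes_K L_{x_n}$, so the order is irrelevant.

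The following lemma is known (see \S 2 of \cite{Pi} and of \cite{LS}). We include a proof.

\begin{lemma}\label{basic} \
\begin{enumerate}
\item $\bar L$ and $C$ are linearly disjoint. Hence $\bar L\cap N=L$.
\item Each $\Pi$-embedding of $L$ in $\U$ over $K$ is the restriction of exactly one element of $\Gamma$. In particular, there are generic elements over any small $\Pi$-field.
\item $L=K\la b\ra_\D$ for some finite tuple $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A linear dependence over $C$ among elements $l_i\in\bar L$ can be written as $\sum P_i(c)l_i=0$, where $c$ is a tuple from $X$ and the $P_i$ are $\Pi$-polynomials over $K$, not all vanishing at $c$. Since $\bar L\preceq\U$, such a $c$ can be found in $X(\bar L)=X(K)$. The second assertion follows by (\ref{meet}).

(2) Extend the embedding to $\rho\in\Aut_\Pi(\U/K)$. Then $\rho(C)=C$, and both $\rho(L)$ and $\rho^{-1}(L)$ lie in $N$, so $\rho(L)C=\rho(N)=N$. By (1), $N$ is the fraction field both of $L\otimes_K C$ and of $\rho(L)\otimes_K C$. Hence $\rho|_L\otimes\operatorname{id}_C$ gives the extension, which is clearly unique.

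(3) Take $x$ generic over $L$. As $L\subseteq L_xC$, there is a finite tuple $c$ from $X$ with $L\subseteq L_xK\la c\ra_\Pi$. The latter field is finitely $\D$-generated over $L_x$. By Fact~\ref{sub}, $L_xL=L_xK\la b\ra_\D$ for a finite tuple $b$ from $L$, and (\ref{meet}) gives $L=K\la b\ra_\D$.
\end{proof}

For odd $n$ and $x_1,\dots,x_n\in\Gamma$, define the \emph{word}
$$[x_1,\dots,x_n]=x_1x_2^{-1}x_3\cdots x_{n-1}^{-1}x_n\in\Gamma.$$

\begin{lemma}\label{word} \
\begin{enumerate}
\item If $\rho\in\Aut_\Pi(\U/K)$ and $x_i,x_i'\in\Gamma$ satisfy $\rho x_i=x_i'$ on $L$ for all $i$, then $\rho[x_1,\dots,x_n]=[x_1',\dots,x_n']$ on $L$. Such a $\rho$ exists whenever both tuples are independent.
\item $L_{[x_1,\dots,x_n]}\subseteq L_{x_1}\cdots L_{x_n}$.
\item If $z$ is generic over $F\supseteq L_xL_y$, then so are $[x,y,z]$ and $[z,y,x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction it is enough to treat $n=3$. Since $\rho$ preserves $C$ and $N$, the map $\rho x_1x_2^{-1}\rho^{-1}$ belongs to $\Gamma$. It sends $x_2'(l)$ to $x_1'(l)$ for all $l\in L$, so it equals $x_1'(x_2')^{-1}$. Now evaluate at $\rho x_3(l)=x_3'(l)$. The last sentence follows from quantifier elimination.

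(2) By (1), an automorphism of $\U$ which fixes the right side pointwise also fixes the left side pointwise. The right side is definably closed.

(3) Let $w=[x,y,z]$, so that $z=[y,x,w]$. By (2), $b_w$ and $b_z$ are interdefinable over $F$, where $b$ generates $L$. Hence
$$\RM(b_w/F)=\RM(b_z/F)=\RM(b_z/K)=\RM(b_w/K).$$
For $w=[z,y,x]$ use $z=[w,x,y]$ instead.
\end{proof}

\begin{example}
Suppose $L$ is a parametrized Picard--Vessiot extension with fundamental matrix $a$, and $X$ is the field of $\DD$-constants. Then $a_x=ac_x$ for a homomorphism $x\mapsto c_x$ from $\Gamma$ to $GL_n(X)$, and so $a_{[x,y,z]}=a_xa_y^{-1}a_z$. We show next that a generator with this property always exists.
\end{example}

\section{A generator in an algebraic group}

The field $L$ may have infinite transcendence degree. To use Weil's theorem we first pass to a finitely generated subfield.

\begin{proposition}\label{finite}
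There is a field $E\leq L$, finitely generated over $K$ as a field, such that $L=K\la E\ra_\D$ and $E_{[x,y,z]}\subseteq E_xE_yE_z$ for all independent $x,y,z\in\Gamma$.
\end{proposition}
\begin{proof}
Write $L=K\la b\ra_\D$. For independent $x_1,\dots,x_n$, let $S_{n,i}\leq L$ be the field whose image under $x_i$ is the support of $b_{[x_1,\dots,x_n]}$ in $L_{x_i}$, relative to the compositum of the other $L_{x_j}$. By Lemma~\ref{word}, this makes sense and does not depend on the independent tuple chosen. Applying Lemma~\ref{supp} to one factor after another gives
\begin{equation}\label{all}
b_{[x_1,\dots,x_n]}\ \text{ lies in }\ x_1(S_{n,1})\cdots x_n(S_{n,n}).
\end{equation}
Let $E=S_{5,1}\cdots S_{5,5}$. A word in seven independent letters can be written as a word in five independent letters in each of the following ways:
$$[x_1,\dots,x_7]=[x_1,x_2,x_3,x_4,[x_5,x_6,x_7]]=[[x_1,x_2,x_3],x_4,x_5,x_6,x_7].$$
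By Lemma~\ref{supp}, the first gives $S_{7,i}=S_{5,i}$ for $i\leq4$ and the second gives $S_{7,i}=S_{5,i-2}$ for $i\geq4$. Thus $E$ contains every $S_{7,i}$.

Let $x,y,z$ be independent and fix $i\leq 5$. Put $x_i=[x,y,z]$ and choose the other four $x_j$ so that, together with $x,y,z$, they are independent. Let $M$ be the compositum of these four $L_{x_j}$, and let $w=[x_1,\dots,x_5]$. The support of $b_w$ in $L_{x_i}$ relative to $M$ is $x_i(S_{5,i})$, and this is also its support in the larger field $L_xL_yL_z$. On the other hand, $w$ is a word in our seven independent letters (with $x,y,z$ in reverse order if $i$ is even). So $b_w$ lies in $E_xE_yE_zM$ by (\ref{all}). By minimality, $x_i(S_{5,i})\subseteq E_xE_yE_z$. As $i$ was arbitrary, $E_{[x,y,z]}\subseteq E_xE_yE_z$.

Finally, let $L'=K\la E\ra_\D$ and take $i=1$ above. By (\ref{all}), the $\D$-field $L'_{x_1}M$ contains $b_w$, hence $L_w$. Since $x_1=[w,x_5,x_4,x_3,x_2]$, it contains $L_{x_1}$ as well. By (\ref{meet}), $L'=L$.
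\end{proof}

\begin{proposition}\label{gen}
There are an algebraic group $A$ over $K$ and a point $a\in A(L)$ such that $L=K\la a\ra_\D$ and
\begin{equation}\label{heap}
a_{[x,y,z]}=a_x\,a_y^{-1}a_z\qquad\text{for all }x,y,z\in\Gamma.
\end{equation}
\end{proposition}
\begin{proof}
Write $E=K(v)$ and let $V$ be the algebraic locus of $v$ over $K$. By Proposition~\ref{finite} and Lemma~\ref{word}~(1), there is a rational map $f:V^3\dashrightarrow V$ over $K$ with $f(v_x,v_y,v_z)=v_{[x,y,z]}$ for all independent $x,y,z$. Consider the identities
\begin{align*}
f(e,p,f(p,e,q))&=q, & f(f(p,e,q),q,e)&=p,\\
f(f(p,e,q),e,q')&=f(p,e,f(q,e,q')), & f(f(p,e,q),q,q')&=f(p,e,q').
\end{align*}
They hold at the generic point $(p,e,q,q')=(v_x,v_y,v_z,v_w)$ of $V^4$, where $x,y,z,w$ are independent. Indeed, the bracket satisfies them in any group, and by Lemma~\ref{word}~(3) each triple to which it is applied is independent. So they hold, with all terms defined, on a dense open subset of $V^4$. Fix $e\in V(K)$ to be the second coordinate of a $K$-point of this set, and put $p*q=f(p,e,q)$.

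The first two identities give $K(p,q)=K(p,p*q)=K(p*q,q)$ for independent generic $p,q$, and the third is associativity. Let $A$ and $\beta$ be as in Fact~\ref{weil} and put $a=\beta(v)$. Then $K(a)=E$, so $L=K\la a\ra_\D$. Transported to $A$, the fourth identity reads $f(pq,q,q')=pq'$. As $(pq,q,q')$ is generic in $A^3$, this proves (\ref{heap}) for independent triples.

Now let $x,y\in\Gamma$ be arbitrary and $w$ generic over $L_xL_y$. Take $u$ generic over $L_xL_yL_w$ and put $u'=[u,y,w]$. The triples $(u,y,w)$ and $(x,u,u')$ are independent, the latter by Lemma~\ref{word}~(3). Hence
$$a_{[x,y,w]}=a_{[x,u,u']}=a_xa_u^{-1}\cdot a_ua_y^{-1}a_w=a_xa_y^{-1}a_w.$$
For arbitrary $x,y,z$, put $h=[x,y,z]$ and take $w$ generic over $L_xL_yL_z$. Since $[h,z,w]=[x,y,w]$, we get $a_ha_z^{-1}a_w=a_xa_y^{-1}a_w$, which is (\ref{heap}).
\end{proof}

\section{The logarithmic differential equation}

We recall from \cite{LS} the notions needed to state the theorem. For a $\D$-polynomial $P(\xi)$ over $K$ and $D\in\DD$, let $d_{D/\D}P(\xi,\eta)$ be the $\D$-polynomial obtained by applying $D$ formally and writing $\eta$ for $D\xi$. The same notation is used for quotients, so $D(P(p))=d_{D/\D}P(p,Dp)$ wherever $P$ is defined. The \emph{relative prolongation} $\ta H$ of a $\D$-algebraic variety $H$ over $K$ is given in each affine chart by
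$$P(\xi)=d_{D_1/\D}P(\xi,\eta_1)=\dots=d_{D_r/\D}P(\xi,\eta_r)=0,$$
where $P$ ranges over the $\D$-ideal of $H$ over $K$. It comes with a projection to $H$ and a section $\nabla p=(p,D_1p,\dots,D_rp)$. When $H$ is a $\D$-algebraic group, the prolonged multiplication makes $\ta H$ one too, and both maps are homomorphisms. We write $\ta H_1$ for the fibre over the identity $1\in H$.

A \emph{$\D$-section} is a section $s=(\operatorname{Id},s_1,\dots,s_r)$ of the projection which is regular, that is, locally given by quotients of $\D$-polynomials. It is \emph{integrable} if, on $H$,
\begin{equation}\label{int}
d_{D_i/\D}s_j(\xi,s_i(\xi))=d_{D_j/\D}s_i(\xi,s_j(\xi))\qquad\text{for all }i,j.
\end{equation}
A \emph{relative D-group} $(H,s)$ w.r.t.\ $\DD/\D$ consists of a $\D$-algebraic group and an integrable $\D$-section which is a homomorphism. Its \emph{sharp points} form the subgroup $(H,s)^\sharp=\{p:\nabla p=s(p)\}$, and its \emph{logarithmic derivative} is $\ld p=\nabla p\cdot s(p)^{-1}$. A point $\al\in\ta H_1$ is \emph{integrable} if the section $p\mapsto\al\cdot s(p)$ is.

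Suppose that $(H,s)$ is defined over $K$, that $(H,s)^\sharp(\bar K)=(H,s)^\sharp(K)$, and that $\al$ is an integrable $K$-point. The \emph{Galois extension associated to} $\ld\xi=\al$ is $K\la a\ra_\Pi$, where $a$ is a solution whose ideal $\I(a/K)_\Pi$ is a maximal $\Pi$-ideal.

\begin{theorem}[Le\'on S\'anchez \cite{LS}, Theorem 5.11]\label{main}
Let $L$ be an $X$-strongly normal extension of a $\Pi$-field $K$, and let $\DD\cup\D$ be a basis of $\operatorname{span}_{K^\Pi}\Pi$ with $|\D|<|\Pi|$. Assume that $\D$ bounds the $\Pi$-type of $X$ and that $K$ is $\D$-closed. Then $L$ is the Galois extension associated to $\ld\xi=\al$, for some connected relative D-group $(H,s)$ w.r.t.\ $\DD/\D$ over $K$ and some integrable $K$-point $\al$ of $(H,s)$.
\end{theorem}
\begin{proof}
Since $K$ is $\D$-closed, every nonempty set defined by $\D$-equations and inequations over $K$ has a $K$-point. In particular $K$ is algebraically closed, and we may take $A$ and $a$ from Proposition~\ref{gen}. Topological terms refer to the $\D$-Zariski topology unless otherwise stated.

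\smallskip
\noindent{\bf The group.} Let $W\subseteq A$ be the $\D$-locus of $a$ over $K$. If $x\in\Gamma$ is generic over $F$ then, by linear disjointness, $a_x$ is a $\D$-generic point of $W$ over $F$. Thus $W$ is irreducible, the orbit $\Gamma a=\{a_x:x\in\Gamma\}$ is dense in it, and $(a_x,a_y,a_z)$ is $\D$-generic in $W^3$ over $K$ for independent $x,y,z$. By (\ref{heap}), $W$ is closed under $(p,q,q')\mapsto pq^{-1}q'$. Choose $e\in W(K)$ and replace $a$ by $e^{-1}a$, which preserves the conclusions of Proposition~\ref{gen}. The locus of $a$ now contains $1$, so it is a connected $\D$-algebraic subgroup $H$ of $A$, defined over $K$.

\smallskip
\noindent{\bf The equation.} The point $\nabla a$ is rational over $L=K\la a\ra_\D$. So $\nabla a=t(a)$ for a $\D$-rational section $t:H\dashrightarrow\ta H$ over $K$, and then $\nabla a_x=t(a_x)$ for all $x\in\Gamma$. By (\ref{heap}), and because $\nabla$ is a homomorphism, the identity
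\begin{equation}\label{aff}
t(pq^{-1}q')=t(p)\,t(q)^{-1}\,t(q')
\end{equation}
holds at a $\D$-generic point of $H^3$. Hence it holds wherever its terms are defined.

Let $O$ be the largest open set over $K$ on which $t$ is regular. We claim that $O=H$. Given $g\in H(K)$, pick a $K$-point $q$ of $O\cap Og^{-1}$. The map $p\mapsto t(pg^{-1})\,t(q)^{-1}\,t(qg)$ is regular on $Og$, and by (\ref{aff}) it agrees with $t$ on $O\cap Og$. So $Og\subseteq O$. As $O$ has a $K$-point, it follows that $H(K)\subseteq O$. Thus $H\setminus O$ has no $K$-point, and is empty.

Put
$$\al=t(1),\qquad s=\al^{-1}t,\qquad G=\{g\in H:\nabla g=s(g)\}.$$
Then $\al$ is a $K$-point of $\ta H_1$ and $s$ is a $\D$-section over $K$. Taking $q=1$ in (\ref{aff}) shows that $s$ is a homomorphism. The equation $\ld\xi=\al$ says that $\nabla\xi=t(\xi)$. It has $a$ as a solution, so its solution set is $aG$. This set contains $\Gamma a$, hence $aG$ and $G$ are dense in $H$. At a point $p$ where a $\D$-section agrees with $\nabla$, both sides of (\ref{int}) equal $D_iD_jp$. Therefore $s$ and $t=\al s$ are integrable. That is, $(H,s)$ is a relative D-group with $(H,s)^\sharp=G$, and $\al$ is an integrable point.

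\smallskip
\noindent{\bf The solutions.} Let $g\in G$ and take $y\in\Gamma$ generic over $K\la g\ra_\Pi$. Then $a_yg$ is a solution, and it is $\D$-generic in $H$ over $K$. So there is a $\D$-embedding of $L$ in $\U$ over $K$ sending $a$ to $a_yg$. Both points satisfy $\nabla\xi=t(\xi)$, so this embedding commutes with $\DD$ on the coordinates of $a$, and hence on $L=K\la a\ra_\D$. By Lemma~\ref{basic}~(2), $a_yg=a_z$ for some $z\in\Gamma$. In particular $g=a_y^{-1}a_z$ is rational over $N$. Now (\ref{heap}) gives, for every $x\in\Gamma$,
$$ag=a_{[1,y,z]}\qquad\text{and}\qquad x(g)=a_{xy}^{-1}\,a_{xz}=a_{xy}^{-1}\,a_{[xy,y,z]}=g.$$
Thus $aG=\Gamma a$, and $\Gamma$ fixes $G$ pointwise.

If $g\in G(\bar L)$, then $g$ is rational over $\bar L\cap N=L$. Being fixed by $\Gamma$, it is fixed by $\Aut_\Pi(\U/K)$, by Lemma~\ref{basic}~(2). So $g\in G(K)$. Choosing $\bar K$ inside $\bar L$, we obtain $G(\bar K)=G(\bar L)=G(K)$.

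Finally, work in an affine chart over $K$ containing $a$. The solution set $aG=\Gamma a$ is defined by $\Pi$-equations over $K$. So every zero of $\I(a/K)_\Pi$ is some $a_x$, and has the same $\Pi$-ideal over $K$ as $a$. Since every proper $\Pi$-ideal has a zero in $\U$, the $\Pi$-ideal $\I(a/K)_\Pi$ is maximal. Hence $L=K\la a\ra_\Pi$ is the Galois extension associated to $\ld\xi=\al$.
\end{proof}

\begin{remark}
Since $aG=\Gamma a$ and $\Gamma$ fixes $G$ pointwise, the map $x\mapsto a^{-1}a_x$ is a group isomorphism from $\Gamma$ onto $(H,s)^\sharp$. So, as in \cite{LS}, the Galois group is the whole group of sharp points. Its definability, which was the starting point of the earlier proofs, comes here as a consequence.
\end{remark}

\end{document}
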